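\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}
\newcommand{\RR}{\mathbb{R}}

\title{\bf Silent, Asynchronous, Finite-State:\\ Can Two Robots Meet?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two identical robots, placed in the plane with unrelated coordinate systems, must reach a
common point and remain there. They work in asynchronous Look-Compute-Move cycles. This task,
called {\em rendezvous}, is solvable if each robot can show a constant number of bits to the
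other. Whether it is enough to {\em remember} a constant number of bits was left open by
Flocchini, Santoro, Viglietta and Yamashita in 2013. We settle this question in their model of
rigid moves. The answer depends on which functions a robot may compute.

First, rendezvous is impossible for every piecewise smooth algorithm, even with unbounded
discrete memory, a common unit of length and common handedness. This covers all algorithms built
from algebraic or elementary functions, comparisons and rounding, and it extends to non-rigid
moves. Second, if an algorithm may be any function of the state and of the snapshot, then
rendezvous is possible with finitely many states and with no agreement on units, axes or
handedness. The second result is non-constructive: it uses the axiom of choice.
\end{abstract}

\section{Introduction}

\subsection{The background}

Rendezvous of two robots is a standard test of the power of a robot model. Robots that can
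neither remember nor communicate fail this test, even under a semi-synchronous scheduler
\cite{SY}. Robots carrying a light with a few colors, visible to both of them, pass it even
under an asynchronous scheduler \cite{DFPSY}. Such a light is at once a memory and a means of
communication, and one would like to know which of these two resources is responsible for the
difference.

Flocchini, Santoro, Viglietta and Yamashita \cite{FSVY} studied them separately. They showed
that finite communication suffices for asynchronous rendezvous, and that finite memory suffices
for semi-synchronous rendezvous. The case of finite memory under an asynchronous scheduler
remained open. It is listed as unsolved, for every type of movement, in \cite[Table~1]{OWD}.

\subsection{The model and the problem}

We use the finite-state model of \cite{FSVY}, also known as $\mathcal{FSTA}$ or as the model of
internal lights. Robots $A$ and $B$ are points of $\RR^2$. Each has a private coordinate system
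centered at itself, whose unit, axes and handedness are chosen by an adversary and do not change
during the execution. The {\em view} of a robot is the position of the other robot in this
system. Thus, if $d$ is the vector from $A$ to $B$, the view of robot $X$ is $\varphi_Xd$, where
$\varphi_X$ is a {\em similarity}, i.e., a non-zero multiple of an orthogonal map.

An {\em algorithm} consists of a set $\mathcal Q$ of states, an initial state, and a function
$\mathcal Q\times\RR^2\to\mathcal Q\times\RR^2$. It is {\em finite-state} if $\mathcal Q$ is
finite. Both robots run the same algorithm from the same initial state. In each cycle a robot
looks, obtaining its current view $v$, applies the function to its state and to $v$, obtaining a
new state and a vector $w$, and moves to the point $-w$ of its coordinate system. We call $w$
the {\em shift}. The sign is chosen so that the move adds $w$ to the view. For example, the
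shift $-v/2$ leads to the midpoint and the shift $-v$ leads to the other robot. The robots are
{\em silent}: neither can see the state of the other.

The scheduler is {\em asynchronous}. Looks are instantaneous, and the adversary chooses all
delays and speeds. Each robot performs infinitely many cycles, finitely many in any bounded time
interval. A moving robot advances continuously along a straight segment and can be seen anywhere
on it. Moves are {\em rigid}: a robot reaches its destination before it looks again. An
algorithm {\em solves rendezvous} if, in every execution, from some time on the robots are
motionless at the same point.

Two conventions about local computation are in use. Some papers restrict robots to algebraic
functions of the snapshot (e.g., \cite{FPSV}), while others allow any function (e.g.,
\cite{DUVY}). To cover the first convention generously, call an algorithm {\em piecewise smooth}
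if, for every state, there is a dense open set of views on which the new state is locally
constant and the shift is continuously differentiable ($C^1$).

\subsection{Our results}

We decide the problem under both conventions, and the two answers are opposite.

No piecewise smooth algorithm solves rendezvous (Theorem~\ref{th:no}). The number of states is
irrelevant, and the robots may even share the unit of length and the handedness. The result also
holds for {\em non-rigid} moves, which the adversary may interrupt after a distance $\delta$,
whether or not $\delta$ is known. Since the asynchronous algorithm of \cite{FSVY} for robots
with finite communication is piecewise smooth, this confirms, for rendezvous by such algorithms,
the suggestion made there that communication is worth more than memory.

On the other hand, there exists a finite-state algorithm that solves rendezvous
(Theorem~\ref{th:yes}). It is defined from a well-ordering of the plane and its number of states
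is enormous, so it is not meant to be implemented. It shows that Theorem~\ref{th:no} is false
without a hypothesis on local computation. In particular, no argument based only on scheduling
and on the finiteness of memory could have proved impossibility.

Both results concern the same difficulty. A robot may look an arbitrarily short time after its
partner has started to move, or before its partner has stopped. A piecewise smooth algorithm
cannot notice such small errors, and they suffice to spoil an exact meeting. Our algorithm
arranges that, if they occur late enough to matter, the robots end up with different finite
records. The robots then compare their records through the lengths of their moves.

\subsection{Related work}

The impossibility of rendezvous for oblivious robots is due to Suzuki and Yamashita \cite{SY}.
Asynchronous robots that can store observed positions exactly are able to gather \cite{Ci}.
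Such algorithms keep real numbers in their states and are not piecewise smooth in our sense.
With lights visible to both robots, the number of colors sufficient for asynchronous rendezvous
was reduced from four \cite{DFPSY} to three \cite{Vi} and then to two \cite{HDT}.

The closest work is \cite{FSVY}. For silent robots it gives semi-synchronous algorithms with six
states (rigid moves) and three states (known $\delta$). It also rules out algorithms whose
destination is $\lambda v$ with $\lambda$ depending only on the state. Robots that see only the
light of the partner were further studied in \cite{OWD}. Recent papers compare the power of
two-robot models in general \cite{NNKSW} and study rendezvous when coordinate systems may change
between activations \cite{WMS}. We know of no earlier result that decides the problem defined
above.

Several of our ingredients have precedents. Robots that signal by moving appear in \cite{DDPS},
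and positions serve as memory in \cite{DFSVY}. For agents in graphs, \cite{BDP} replaces the
exchange of labels by moves, and gives successive phases very different scales so that agents in
different phases can be told apart. Using one's own unit of length as a reference is from
\cite{FSVY}. The final maneuver, in which a robot goes to the midpoint and a late partner comes
to join it, is common in algorithms with lights \cite{FSVY,Vi}. Transfinite constructions of
points and lines in general position are classical \cite{Ko}, as are strategies for guessing
games based on the axiom of choice \cite{HT}.

\section{Preliminaries}

We first check that the usual ways of specifying an algorithm give piecewise smooth algorithms.
For finitely many states and a semialgebraic function, this follows from $C^1$ cell
decomposition \cite[Chapter~7]{vdD}. The next proposition deals with programs.

\begin{proposition}
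Suppose that, for each state, the shift is computed by a program that halts on every view and
uses $C^1$ functions with open domains, sign tests and integer parts. Suppose that the new state
is determined by the outcomes of the tests and the values of the integer parts. Then the
algorithm is piecewise smooth.
\end{proposition}

\begin{proof}
Fix a state. There are countably many sequences of outcomes. The views producing a given
sequence form the intersection of an open set and a closed set. On the interior of this
intersection the new state is constant and the shift is $C^1$. By Baire's theorem, every disc
contains a disc in which one of these countably many sets is dense. This set then has an
interior point in that disc. Hence the union of the interiors is dense.
\end{proof}

The rest of this section is needed only in Section~\ref{sec:yes}. Let $F$ be a subfield of
$\RR$. A vector or a linear map of the plane is {\em over $F$} if its entries belong to $F$. A
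line is over $F$ if it equals $c+\RR b$ with $c$ and $b\ne0$ over $F$. A vector is {\em generic
over $F$} if its two coordinates are algebraically independent over $F$. For $v\neq0$, we denote
by $R_v$ the reflection that fixes $v$. It is over $F$ whenever $v$ is.

\begin{proposition}\label{pr:gen}
Let $\omega$ be generic over $F$. Let vectors $b\neq0$, $c$ and linear maps $M,S$ be over $F$,
with $S$ invertible.
\begin{itemize}
\item[(a)] If $c+M\omega\in\RR b$, then $\RR b$ contains $c$ and the image of $M$. In
particular, $c+S\omega$ lies on no line over $F$.
\item[(b)] If $c+M\omega=sS\omega$ for some $s\in\RR$, then $c=0$ and $M=sS$. In particular,
$sS\omega$ is not over $F$ for any real $s\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
In (a), the polynomial $\det(c+Mu,b)$ in the coordinates of $u$ has coefficients in $F$ and
vanishes at $\omega$. So it vanishes identically, which gives the conclusion. In (b), the same
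holds for $\det(c+Mu,Su)$. Its linear part gives $c=0$. Its quadratic part shows that every
non-zero vector is an eigenvector of $S^{-1}M$. Hence $M$ is a multiple of $S$, and the factor
must be $s$.
\end{proof}

Fix a well-ordering $\prec$ of $\RR^2\setminus\{0\}$ in which every element has fewer than
$2^{\aleph_0}$ predecessors. We define fields $K_v$ and vectors $\omega(v)$ by transfinite
recursion. The field $K_v$ is generated by the coordinates of all $u\preceq v$ and of all
$\omega(u)$ with $u\prec v$. The vector $\omega(v)$ is chosen so that
\[
\omega(v)\text{ is generic over }K_v
\qquad\text{and}\qquad
\bigl|\,\omega(v)-v/|v|\,\bigr|<10^{-4}.
\]
The two coordinates can be chosen one after the other, because $|K_v|<2^{\aleph_0}$ and fewer
than $2^{\aleph_0}$ reals are algebraic over a field of this size. We will use two consequences
of the definition without further mention. If $u\prec v$, then $K_u\subseteq K_v$ and
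$\omega(u)$ is over $K_v$. If $v$ is not over $K_u$, then $u\prec v$.

Say that $x$ is a {\em parent} of $y$ if $y$ is not over $K_x$ and $y\in Q+\RR S\omega(x)$, for
some vector $Q$ and some invertible map $S$, both over $K_x$.

\begin{proposition}\label{pr:col}
There is a coloring $\chi:\RR^2\setminus\{0\}\to\{1,2,3\}$ such that $\chi(x)\neq\chi(y)$
whenever $x$ is a parent of $y$.
\end{proposition}

\begin{proof}
Suppose that $y$ has three parents $x_1\prec x_2\prec x_3$. The lines through $y$ given by $x_1$
and $x_2$ are not parallel, by Proposition~\ref{pr:gen}(a) applied over $K_{x_2}$. Both are over
$K_{x_3}$, hence so is their intersection $y$, a contradiction. Thus $y$ has at most two
parents, and they precede $y$. Define $\chi(y)$ recursively as the least color not used by them.
\end{proof}

\section{Piecewise smooth algorithms}

In this section we prove the negative result.

\subsection{Intuition}

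Give the robots the same unit and opposite axes, so that they always have the same view. Suppose
that they are idle and in the same state, and let $w(v)$ be the shift prescribed in this state.
Robot $A$ looks and sees $v$. Robot $B$ looks when $A$ has covered a fraction $\lambda$ of its
move. When both have finished, the common view is
\[
\Phi(v,\lambda)=v+w(v)+w\bigl(v+\lambda w(v)\bigr).
\]
For typical $v$ and small $\lambda$, the robots are again in the same state. If $\lambda$ were
always $0$, they could steer the view to a point or to a curve, on which they could behave in a
special way. We show that the freedom to choose $\lambda$ prevents this: the set of reachable
views always contains a disc.

\subsection{Proof of impossibility}

\begin{lemma}\label{le:open}
Let $U$ be an open disc and let $w:U\to\RR^2$ be $C^1$. The set of values $\Phi(v,\lambda)$ with
$v\in U$, $0\le\lambda<1$ and $v+\lambda w(v)\in U$ has non-empty interior.
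\end{lemma}

\begin{proof}
Suppose not. Then the derivative of $\Phi$ has rank at most $1$ at all these pairs with
$\lambda>0$, and by continuity also when $\lambda=0$. Put $z(v)=v+2w(v)$. At $\lambda=0$ we have
\[
D_v\Phi=Dz,\qquad \partial_\lambda\Phi=Dw\cdot w=\tfrac12(Dz\cdot w-w).
\]

We first show that $Dz\cdot w=0$ on some open disc $U'\subseteq U$. This is clear if $Dz$
vanishes on $U$. Otherwise $Dz$ has rank exactly $1$ on some disc. There
$\partial_\lambda\Phi$ belongs to the image of $Dz$, and hence so does $w$. By the constant rank
theorem, on a smaller disc $U'$ we can write $z=\gamma\circ h$, where $h$ is a real $C^1$
function with non-zero gradient and $\gamma$ is a $C^1$ curve with non-zero derivative. Thus
$w(v)$ is a multiple of $\gamma'(h(v))$, and $v=z(v)-2w(v)$ lies on the line
$\gamma(h(v))+\RR\gamma'(h(v))$. This line depends only on $h(v)$, so it contains the level
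curve of $h$ through $v$. The tangent direction of this level curve is the kernel of $Dz(v)$.
Therefore this kernel is $\RR\gamma'(h(v))$, which contains $w(v)$.

It follows that $z$ is constant along the integral curves of $w$ in $U'$. The integral curve
starting at $v$ thus satisfies $u'=(z(v)-u)/2$, so it runs straight from $v$ in the direction
$w(v)$. Hence $z(v+\lambda w(v))=z(v)$ for all $v$ near the center $v_0$ of $U'$ and all
sufficiently small $\lambda\geq0$. Substituting $w(u)=(z(u)-u)/2$ in the definition of $\Phi$,
we obtain, for these $v$ and $\lambda$,
\[
\Phi(v,\lambda)=(1-\lambda/4)\,z(v)+(\lambda/4)\,v .
\]
The determinant of $(1-\lambda/4)Dz(v_0)+(\lambda/4)I$ is a polynomial in $\lambda$ that equals
$1$ at $\lambda=4$. So $D_v\Phi(v_0,\lambda)$ is invertible for some arbitrarily small
$\lambda>0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:no}
No piecewise smooth algorithm solves rendezvous of two silent asynchronous robots, even if moves
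are rigid and the robots have the same unit of length and the same handedness.
\end{theorem}

\begin{proof}
Let $\varphi_A=\varphi_B=I$, which means that the two coordinate systems differ by a half-turn.
Let $q_0$ be the initial state and let $U_0=\RR^2$. Given a state $q_k$ and a non-empty open set
$U_k$, choose a closed disc $C_k\subseteq U_k\setminus\{0\}$ on which, in state $q_k$, the new
state is a constant $q_{k+1}$ and the shift $w_k$ is $C^1$. Let $\Phi_k$ be the map $\Phi$ for
$w_k$, and let
\[
\Omega_k=\{(v,\lambda)\in C_k\times[0,1]:\ v+\lambda w_k(v)\in C_k\}.
\]
This set is compact. By Lemma~\ref{le:open}, we can choose a non-empty open set
$U_{k+1}\subseteq\Phi_k(\Omega_k)$.

For each $n$, consider the sequences $(v_k,\lambda_k)_{k\geq0}$ in $\prod_k\Omega_k$ such that
$v_{k+1}=\Phi_k(v_k,\lambda_k)$ for all $k<n$. They form a closed set. This set is non-empty,
since $C_{k+1}\subseteq\Phi_k(\Omega_k)$ allows us to choose the first $n$ terms backwards. By
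compactness, some sequence satisfies the equation for all $k$.

Start with $d=v_0$. Inductively, at time $k$ both robots are idle in state $q_k$ and $d=v_k$.
Robot $A$ looks, robot $B$ looks when $A$ has covered the fraction $\lambda_k$ of its move, and
both finish before time $k+1$. Both views belong to $C_k$, so the robots enter state $q_{k+1}$,
and $d=v_{k+1}$. In this execution the robots are apart at every integer time.
\end{proof}

An adversary that may interrupt moves is free never to do so. Hence the theorem also holds for
non-rigid moves.

\section{Unrestricted algorithms}\label{sec:yes}

In this section we present Algorithm {\tt SilentMeet} and prove that it solves rendezvous with
finitely many states.

\subsection{Intuition}

A robot can end its work in two ways. It can {\em yield}: go to the midpoint and never move
again. Or it can {\em chase}: go to the position of its partner in all remaining cycles. All
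other moves are tiny compared to the distance between the robots, and a robot chases when it
sees that this distance has dropped substantially. So the robots meet if exactly one of them
yields. They also meet if both yield after seeing the same motionless configuration. We must
exclude every other outcome.

The tiny moves are called {\em pushes}. A robot with view $v$ pushes in the direction
$\omega(v)$, which takes it almost straight away from its partner. It makes up to $N$ pushes of
rapidly growing lengths. After each one it waits for evidence that its partner has begun the
corresponding push, and it yields if it finds that its partner is ahead. Unless someone yields,
the robots therefore advance almost in lockstep. The adversary retains two liberties in each
step. The first robot to look may be {\em early}, seeing its partner before the end of the
previous push. The second may be {\em late}, seeing its partner after the start of the new push.

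Each robot records a few bits about each view from which it pushes. The coloring $\chi$ exposes
late looks, and four algebraic tests expose early ones. At first these bits may be misleading,
because the relation between the two coordinate systems is unknown. But this relation involves
only two real parameters, and we show that it can mislead the robots only a bounded number of
times. If the two records agree throughout, then the robots have the same working unit and make
their last pushes from exactly the same view.

The length of the last push encodes the record. If the records differ, only the robot with the
shorter push can yield. If they agree, the two pushes bring the distance exactly to a value that
both robots know. The distance has this value only when both pushes are over and nobody has moved
since, and then it is safe for both robots to yield.

\subsection{Algorithm}

Let $N=80$, let $\eta=1000^{-(N+48^N+2)}$, and let $\ell_k=1000^k\eta$. At its first look, a
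robot finds the integer $m$ such that the observed distance lies in
$[(1+\eta)^m,(1+\eta)^{m+1})$, and adopts $(1+\eta)^m$ as its {\em working unit}. From now on,
all views and shifts, including the first ones, are expressed in working units. The {\em excess}
of a view $v$ is $e(v)=|v|-1$. We describe the algorithm as if $m$ were stored, and show at the
end that a residue of $m$ suffices.

For a rational $\ell>0$, the {\em signature} ${\tt Sig}(v,\ell)$ consists of the color $\chi(v)$
and the truth values of the following four statements, in which $p$ and $p'$ range over non-zero
vectors.
\begin{itemize}
\item {\tt Hi}: $v=Q+\ell\omega(p)+\ell S\omega(p')$ for some $p\succ p'$, with $Q$ and an
invertible $S$ over $K_{p'}$.
\item {\tt Lo}: $v=Q+\ell\omega(p)+\ell S\omega(p')$ for some $p\prec p'$, with $Q$ and an
invertible $S$ over $K_{p}$.
\item {\tt Same}: $v=p+2\ell\omega(p)$ for some $p$.
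\item {\tt Mirror}: $v=p+\ell(I+R_p)\omega(p)$ for some $p$.
\end{itemize}
There are at most $48$ signatures. Fix an injection ${\tt code}$ from lists of $N-1$ signatures
to $\{0,\dots,48^N\}$.

The pseudocode is given in Algorithm~\ref{alg}. The variable $v$ always holds the latest view.
A look that does not end a waiting instruction is followed by the null move. The instruction
{\tt push} $w$ performs the shift $w$. The instructions {\tt yield} and {\tt chase} never
return.

\begin{algorithm}[ht]
\caption{Algorithm {\tt SilentMeet}}\label{alg}
\begin{algorithmic}[1]
\State look; {\bf if} $v=0$ {\bf then} stop forever
\State adopt the working unit; $\ell\gets\ell_1$; {\tt push} $\ell\,\omega(v)$
   \Comment{step 1}
\For{$k\gets2$ {\bf to} $N$}
  \State look repeatedly until $e(v)<-1/4$ or $e(v)>1.5\,\ell$
  \State {\bf if} $e(v)<-1/4$ {\bf then} {\tt chase}
  \State {\bf if} $e(v)>3\ell$ {\bf then} {\tt yield} \label{li:behind}
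  \State $\sigma_k\gets{\tt Sig}(v,\ell)$ \Comment{step $k$ begins}
  \If{$k<N$}
    \State $\ell\gets\ell_k$; {\tt push} $\ell\,\omega(v)$
  \Else
    \State $\ell\gets\ell_{N+{\tt code}(\sigma_2,\dots,\sigma_N)}$
    \State {\bf if} {\tt Same} holds in $\sigma_N$ {\bf then} $R\gets I$
           {\bf else} $R\gets R_v$ \label{li:R}
    \State let $\theta>0$ satisfy $|v+\theta(I+R)\omega(v)|=1+2\ell$;
           {\tt push} $\theta\,\omega(v)$ \label{li:aim}
  \EndIf
\EndFor
\State look repeatedly until $e(v)<-1/4$ or $e(v)\geq2\ell$
\State {\bf if} $e(v)<-1/4$ {\bf then} {\tt chase} {\bf else} {\tt yield} \label{li:last}
\end{algorithmic}
\end{algorithm}

In line~\ref{li:aim} we have $0<e(v)\leq0.003\,\ell$, and $(I+R)\omega(v)$ is within
$2\cdot10^{-4}$ of $2v/|v|$. Hence $\theta$ exists, is unique, and lies between $0.998\,\ell$
and $1.001\,\ell$.

\subsection{Correctness}

If the robots start at the same point, they never move. Assume from now on that they do not. A
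robot is {\em active} until it yields or starts chasing. The {\em level} of a push is the value
of $\ell$ when it is made, and the level of a robot is that of its latest push. A robot has
{\em begun} a push if it has covered a positive part of it. All levels are at most $10^{-6}$,
and distinct levels differ by a factor of at least $1000$.

The first lemma describes what a robot learns from the distance alone.

\begin{lemma}\label{le:dist}
Until some robot yields, nobody chases and every movement strictly increases the distance.
Moreover, suppose that an active robot $X$ of level $\ell$ looks and obtains the view $v$, and
let $Y$ be the other robot. Then $1/3<|v|<4/3$, and the following hold.
\begin{itemize}
\item[(a)] If $Y$ has not begun a push of level at least $\ell$, then $e(v)<1.1\,\ell$.
\item[(b)] If $Y$ has not begun a push of level greater than $\ell$, then $e(v)<2.1\,\ell$.
\item[(c)] If $Y$ has not yielded and has completed a push of level greater than $\ell$, then
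$e(v)>3\ell$.
\item[(d)] If $Y$ has not yielded and has completed a push of level $\ell$, and the first look
of $X$ was not later than that of $Y$, then $e(v)>1.9\,\ell$.
\item[(e)] If $Y$ has yielded and completed its move, then $e(v)<-1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
As long as only one robot has looked, its excess stays in $[0,1.1\,\ell_1)$, so it does nothing
beyond step~1. Hence the two working units, as physical lengths, differ by a factor less than
$1.001$. In either unit, a push of level $\ell$ has length between $0.99\,\ell$ and
$1.01\,\ell$, and all pushes together have length less than $10^{-5}$.

While only pushes are made, each of them thus forms an angle less than $10^{-3}$ with the
current view. The distance then grows by at least $0.99$ times the length covered, and excesses
are non-negative. So nobody chases before a yield. Since a robot that yields never chases, the
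partner of an active robot is never chasing. Statements (c) and (d) follow, because the push of
$Y$ in (c) and the two pushes of level $\ell$ in (d) take place after the first look of $X$.

If $Y$ yields when the view of $X$ is $u$, then later views of $X$ have the form
$(1-\rho/2)u+w$. Here $\rho\in[0,1]$ is the fraction of the move covered by $Y$, and $w$ is the
contribution of the pushes of $X$ since that time. This gives (e) and the bounds on $|v|$. It
also shows that, whether or not $Y$ has yielded, $e(v)$ is at most $\eta$ plus the total length
covered in pushes. As $\eta$ and all pushes of level less than $\ell$ contribute less than
$0.01\,\ell$, we get (a) and (b).
\end{proof}

Call an execution {\em balanced} if both robots reach step $N$ before either of them yields, and
they record the same list $(\sigma_2,\dots,\sigma_N)$. Most of the proof concerns such
executions, for which we use the following notation.

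We take the coordinates of $A$, with its working unit, as global coordinates. Thus
$\varphi_A=I$, and $\varphi_B$ is a similarity that we denote by $T$. The {\em key} of a robot
in step $k$ is the view from which it computes its $k$th push. Keys of step $1$ have excess in
$[0,\eta)$, and keys of step $k\geq2$ have excess in $(1.5\,\ell_{k-1},3\ell_{k-1}]$. So keys of
different steps are different. Let $W_k^X$ be the $k$th push of $X$ in global coordinates. For
$k<N$ it equals $\ell_k\varphi_X^{-1}\omega(v)$, where $v$ is the key. Let $P_0$ be the initial
value of $d$, and let $P_k=P_{k-1}+W_k^A+W_k^B$. Finally, $x_k$ is the key of step $k$ that is
obtained first (either one, if the looks are simultaneous), $y_k$ is the key of the other robot,
and $z_k$ is the larger of the two in the order $\prec$.

\begin{lemma}\label{le:lock}
Consider a balanced execution and a step $k\geq2$. Let $X$ and $Y$ be the robots that obtain
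$x_k$ and $y_k$. There are $s_k\in(0,1]$ and $\lambda_k\in[0,1)$ such that
\begin{align}
\varphi_X^{-1}x_k&=P_{k-2}+W^X_{k-1}+s_kW^Y_{k-1},\label{eq:x}\\
\varphi_Y^{-1}y_k&=P_{k-1}+\lambda_kW^X_k.\label{eq:y}
\end{align}
\end{lemma}

\begin{proof}
When $X$ obtains $x_k$, it has completed exactly $k-1$ pushes. Robot $Y$ has begun its
$(k-1)$th push by Lemma~\ref{le:dist}(a), and has not begun its $k$th. When $Y$ obtains $y_k$,
both robots have completed $k-1$ pushes. Robot $X$ has not completed its $k$th, since otherwise
$Y$ would yield, by Lemma~\ref{le:dist}(c).
\end{proof}

Step $k\geq2$ is a {\em tie} if $s_k=1$, $\lambda_k=0$ and $x_k=y_k$. Our goal is to show that
step $N$ is a tie. The next two lemmas are purely algebraic and explain the four tests. In both,
$\ell$ is a positive rational and $s$ is any positive real.

\begin{lemma}\label{le:hilo}
Let $p\ne p'$, let $Q$ and an invertible $S$ be over both $K_p$ and $K_{p'}$, and let
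$v=Q+\ell\omega(p)+s\ell S\omega(p')$. If $p\prec p'$ and $v$ satisfies {\tt Hi}, or if
$p\succ p'$ and $v$ satisfies {\tt Lo}, then $sS=I$.
\end{lemma}

\begin{proof}
Let $v=\tilde Q+\ell\omega(r)+\ell\tilde S\omega(r')$ be the representation given by the test.
Let $z=\max(p,p')$ and $\tilde z=\max(r,r')$. The vector $v$ is not over $K_z$: this follows
from Proposition~\ref{pr:gen}(a) if $z=p$, and from Proposition~\ref{pr:gen}(b) if $z=p'$.
Hence $\tilde z\succeq z$. If $\tilde z\succ z$, then $v$ lies on the line
$Q+\ell\omega(p)+\RR S\omega(p')$, which is over $K_{\tilde z}$, and the second representation
contradicts Proposition~\ref{pr:gen}(a). So $\tilde z=z$.

In the case of {\tt Hi}, we have $p'=r=z$. Comparing the representations gives
$c+\omega(z)=sS\omega(z)$ with $c$ over $K_z$. By Proposition~\ref{pr:gen}(b), $sS=I$.

In the case of {\tt Lo}, we have $p=r'=z$, and
\[
c+(\tilde S-I)\omega(z)=sS\omega(p'),\qquad\text{where }c=(\tilde Q-Q)/\ell+\omega(r).
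\]
By Proposition~\ref{pr:gen}(a) over $K_z$, the line $\RR S\omega(p')$ contains $c$ and the image
of $\tilde S-I$. If $r\succ p'$, the first fact puts $\omega(r)$ on a line over $K_r$, which is
impossible. So $r\preceq p'$, and $\tilde Q$ and $\tilde S$ are over $K_{p'}$. Since
$S\omega(p')$ is parallel to no non-zero vector over $K_{p'}$, the second fact gives
$\tilde S=I$. Thus $c=sS\omega(p')$. By Proposition~\ref{pr:gen}(b), $c$ is not over $K_{p'}$,
so $r=p'$. The same statement now gives $sS=I$.
\end{proof}

\begin{lemma}\label{le:same}
Let $S\in\{I,R_z\}$ and $R\in\{I,R_p\}$. If
$z+\ell(I+sS)\omega(z)=p+\ell(I+R)\omega(p)$, then $p=z$, $s=1$ and $R=S$.
\end{lemma}

\begin{proof}
If the left side were over $K_z$, Proposition~\ref{pr:gen}(b) would give $sS=-I$, which is false
because $Sz=z$. Hence $p\succeq z$.

Suppose that $p\succ z$. The vector $p-z-\ell\omega(z)+\ell(I+R)\omega(p)$ belongs to
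$\RR S\omega(z)$. By Proposition~\ref{pr:gen}(a) over $K_p$, this line contains
$p-z-\ell\omega(z)$ and the image of $I+R$. This image contains $p$. So $z+\ell\omega(z)$ is a
multiple of $S\omega(z)$, and Proposition~\ref{pr:gen}(b) gives $z=0$, a contradiction.

Thus $p=z$ and $R\omega(z)=sS\omega(z)$, whence $R=sS$. Both $R$ and $S$ fix $z$, so $s=1$.
\end{proof}

We come to the main lemma. Its difficulty is that $T$ need not be over any of the fields
attached to the keys.

\begin{lemma}\label{le:tie}
In a balanced execution, some step $k<N$ is a tie.
\end{lemma}

\begin{proof}
Each of the matrices $T$ and $T^{-1}$ has one of the two shapes
\begin{equation}\label{eq:shape}
\begin{pmatrix}\alpha&-\beta\\ \beta&\alpha\end{pmatrix},\qquad
\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix}.
\end{equation}
Let $K'_v$ be the field generated by $K_v$ and the entries of $T$, and let $\tau(v)\leq2$ be its
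transcendence degree over $K_v$. Call $v$ {\em exceptional} if $\omega(v)$ is not generic over
$K'_v$. In that case $T$ and $\omega(v)$ together have transcendence degree at most $\tau(v)+1$
over $K_v$, while $\omega(v)$ alone has degree $2$. Hence $\tau(v)\geq1$, and
$\tau(u)\leq\tau(v)-1$ for all $u\succ v$. So at most two vectors are exceptional.

Keys of different steps are different. Therefore one of the blocks of steps $\{2,\dots,26\}$,
$\{27,\dots,51\}$, $\{52,\dots,76\}$ has no exceptional key. Denote it by $\{g,\dots,g+24\}$.
In the rest of the proof, all keys come from this block.

\begin{claim}\label{cl:new}
Let $k$ be in the block, let $\{X,Y\}=\{A,B\}$ and let $s>0$. Then $W_k^X+sW_k^Y$ is not over
$K'_{z_k}$.
\end{claim}

\begin{proofclaim}
Suppose that $c=W_k^X+sW_k^Y$ is over $F=K'_{z_k}$. If only $X$ has the key $z_k$, then $W_k^X$
lies on the line $c+\RR W_k^Y$ over $F$, contrary to Proposition~\ref{pr:gen}(a). If only $Y$
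has it, then $sW_k^Y$ is over $F$, contrary to Proposition~\ref{pr:gen}(b). If both have it,
Proposition~\ref{pr:gen}(b) applied to $c-W_k^X=sW_k^Y$ gives $c=0$. This is impossible, as the
two pushes form an acute angle.
\end{proofclaim}

\begin{claim}\label{cl:start}
There is $j\in\{g+2,g+3\}$ such that $P_{j-1}$ is over $K'_{z_j}$.
\end{claim}

\begin{proofclaim}
We first show that, for $k$ and $k+1$ in the block,
\begin{equation}\label{eq:two}
P_k\text{ is over }K'_v\text{ whenever }v\succ z_k\text{ and }v\succ z_{k+1}.
\end{equation}
By Lemma~\ref{le:lock} for step $k+1$, the point $P_k$ lies on the lines
$\varphi_X^{-1}x_{k+1}+\RR W_k^Y$ and $\varphi_Y^{-1}y_{k+1}+\RR W_{k+1}^X$, both over $K'_v$.
Their directions come from two different keys. By Proposition~\ref{pr:gen}(a) for the larger of
these keys, the lines are not parallel. This proves (\ref{eq:two}).

Now let $k\in\{g,g+1\}$. By (\ref{eq:y}), we have
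$P_k=\varphi_Y^{-1}y_k+W_k^Y+(1-\lambda_k)W_k^X$, which is not over $K'_{z_k}$ by
Claim~\ref{cl:new}. If $z_k$ were larger than both $z_{k+1}$ and $z_{k+2}$, then $P_{k+1}$ and
the pushes of step $k+1$ would be over $K'_{z_k}$, and so would be $P_k$. Hence the largest of
$z_g,\dots,z_{g+3}$ is $z_j$ for some $j\in\{g+2,g+3\}$. By (\ref{eq:two}), $P_{j-2}$ is over
$K'_{z_j}$. So are the pushes of step $j-1$, and therefore so is $P_{j-1}$.
\end{proofclaim}

\begin{claim}\label{cl:grow}
Let $k>j$ be in the block and let $v$ be either key of step $k$. Then $v\succ z_{k-1}$, and
$P_{k-1}$ is over $K'_v$. Moreover, if $\lambda_k>0$, then $y_k$ is not over $K'_{x_k}$.
\end{claim}

\begin{proofclaim}
We use induction on $k$. By Claim~\ref{cl:start} or by the inductive hypothesis, $P_{k-2}$ is
over $K'_{z_{k-1}}$. Hence $P_{k-1}$ is over $K'_v$ for every $v\succ z_{k-1}$. By (\ref{eq:x})
and Claim~\ref{cl:new}, $x_k$ is not over $K'_{z_{k-1}}$, so $x_k\succ z_{k-1}$. If
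$\lambda_k=0$, the same argument, with $s=1$, applies to $y_k$. If $\lambda_k>0$, then
(\ref{eq:y}) and Proposition~\ref{pr:gen}(b) show that $y_k$ is not over $K'_{x_k}$. In
particular, $y_k\succ x_k$.
\end{proofclaim}

\begin{claim}\label{cl:late}
We have $\lambda_k>0$ for at most eight steps $k\in\{j+1,\dots,j+18\}$.
\end{claim}

\begin{proofclaim}
Let $E$ consist of the number $1$, the parameters $\alpha,\beta$ of $T$ and of $T^{-1}$, and the
coordinates of $P_j$ and of $TP_j$. Let $n_k$ be the dimension of the linear span of $E$ over
$K_{x_k}$. Then $1\leq n_k\leq9$. By Claim~\ref{cl:grow}, $n_k$ is non-increasing for $k>j$ in
the block. It is thus enough to show that $\lambda_k>0$ implies $n_{k+1}<n_k$.

Suppose that $\lambda_k>0$ and $n_{k+1}=n_k$. Put $F=K_{x_k}$ and $F^+=K_{x_{k+1}}$. Let
$\xi_1,\dots,\xi_n$ be a basis of the span of $E$ over $F$. As the dimension does not drop, these
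numbers remain linearly independent over $F^+$. With $X$ and $Y$ as in Lemma~\ref{le:lock}, put
$S=\varphi_X\varphi_Y^{-1}\in\{T,T^{-1}\}$ and $Q=\varphi_XP_{k-1}$. Equation (\ref{eq:y}) gives
\[
\det\bigl(Sy_k-Q,\ \omega(x_k)\bigr)=0 .
\]
Summing the pushes of steps $j+1,\dots,k-1$, we get $P_{k-1}=P_j+a+T^{-1}b$ with $a,b$ over $F$.
So the entries of $S$ and $Q$ belong to the span of $E$ over $F$. Write $S=\sum_i\xi_iS_i$ and
$Q=\sum_i\xi_iQ_i$, with $S_i$ and $Q_i$ over $F$. Then
\[
\sum_i\xi_i\det\bigl(S_iy_k-Q_i,\ \omega(x_k)\bigr)=0 .
\]
These determinants belong to $F^+$, because $x_{k+1}\succ z_k$. Hence they all vanish. Choose
$i$ with $S_i\neq0$. The matrix $S_i$ has the same shape (\ref{eq:shape}) as $S$, so it is
invertible, and $y_k\in S_i^{-1}Q_i+\RR S_i^{-1}\omega(x_k)$. By Claim~\ref{cl:grow}, $y_k$ is
not over $F$. Thus $x_k$ is a parent of $y_k$, and $\chi(x_k)\neq\chi(y_k)$. This is impossible
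in a balanced execution.
\end{proofclaim}

By Claim~\ref{cl:late}, there is $i\in\{j+1,\dots,j+17\}$ with $\lambda_i=\lambda_{i+1}=0$. We
show that $T$ is over $K_v$ for every $v\succ z_{i+1}$. Let $Y$ and $Y'$ be the robots that
obtain $y_i$ and $y_{i+1}$. By (\ref{eq:y}),
\[
\varphi_{Y'}^{-1}y_{i+1}-\varphi_Y^{-1}y_i=W_i^A+W_i^B .
\]
Putting the terms belonging to $A$ on one side and those belonging to $B$ on the other, we get
$a=T^{-1}b$ with $a$ and $b$ over $K_v$. These vectors are non-zero. Indeed, if $Y=Y'$, one side
is a single push, up to sign. If $Y\ne Y'$, each side consists of a view and a much shorter
push. The equation $Ta=b$ is thus a non-singular linear system over $K_v$ for the two parameters
of $T$, which proves the assertion.

Consequently, for $k\in\{i+2,i+3,i+4\}$ and for both keys $v$ of step $k$, the map $T$ and the
point $P_{k-1}$ are over $K_v$. These steps belong to the block, as $i+4\leq g+24$. They all
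have $\lambda_k=0$, since otherwise $x_k$ would be a parent of $y_k$, by (\ref{eq:y}) and
Claim~\ref{cl:grow}.

Let $k\in\{i+2,i+3\}$. Let $X$ and $Y$ be the robots that obtain $x_{k+1}$ and $y_{k+1}$, and
let $p$ and $p'$ be their respective keys in step $k$. With $S=\varphi_X\varphi_Y^{-1}$,
$s=s_{k+1}$ and $\ell=\ell_k$, we have
\begin{align*}
x_{k+1}&=\varphi_XP_{k-1}+\ell\omega(p)+s\ell S\omega(p'),\\
y_{k+1}&=\varphi_YP_{k-1}+\ell\omega(p')+\ell S^{-1}\omega(p).
\end{align*}

Suppose that $p\neq p'$. The view $y_{k+1}$ satisfies {\tt Hi} if $p\prec p'$, and {\tt Lo} if
$p\succ p'$. So does $x_{k+1}$, since the signatures agree, and Lemma~\ref{le:hilo} gives
$sS=I$. Then $x_{k+1}$ satisfies both {\tt Hi} and {\tt Lo}, and hence so does $y_{k+1}$.
Lemma~\ref{le:hilo} applied to $y_{k+1}$ gives $S^{-1}=I$. Thus $s=1$, $x_{k+1}=y_{k+1}$, and
step $k+1$ is a tie.

It remains to consider the case in which the two keys are equal in step $i+2$ and also in step
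$i+3$. Take $k=i+2$. From $p=p'$ and $x_{k+1}=y_{k+1}$ we get
\[
(\varphi_YP_{k-1}-\varphi_XP_{k-1})/\ell+S^{-1}\omega(p)=sS\omega(p).
\]
By Proposition~\ref{pr:gen}(b), $\varphi_XP_{k-1}=\varphi_YP_{k-1}$ and $S^{-1}=sS$. By the
first equality, the similarity $S$ fixes a non-zero vector, so it preserves lengths. The second
equality then gives $s=1$, and step $i+3$ is a tie.
\end{proof}

Once a tie has occurred, the adversary cannot deviate from it without making the signatures
differ.

\begin{lemma}\label{le:end}
In a balanced execution, $T$ preserves lengths and $|P_N|=1+2L$, where $L$ is the common level
of the two pushes of step $N$.
\end{lemma}

\begin{proof}
Suppose that step $k<N$ is a tie, with key $z$. Then $P_{k-1}=z=Tz$. So $T\in\{I,R_z\}$, and
$T=T^{-1}$ is over $K_z$. By (\ref{eq:x}),
\[
x_{k+1}=z+\ell_k(I+s_{k+1}T)\omega(z).
\]
As in the proof of Lemma~\ref{le:same}, this vector is not over $K_z$. Hence $x_{k+1}\succ z$,
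and $P_k$ and $T$ are over $K_{x_{k+1}}$. Every push, including that of step $N$, has direction
$\omega(v)$, where $v$ is its key. So if $\lambda_{k+1}>0$, then (\ref{eq:y}) and
Proposition~\ref{pr:gen}(b) show that $x_{k+1}$ is a parent of $y_{k+1}$, which is impossible.
Thus $\lambda_{k+1}=0$ and $y_{k+1}=z+\ell_k(I+T)\omega(z)$. This view satisfies {\tt Same} or
{\tt Mirror}, and hence so does $x_{k+1}$. By Lemma~\ref{le:same}, $s_{k+1}=1$. So step $k+1$ is
a tie. By the same lemma, its key satisfies {\tt Same} if and only if $T=I$.

By Lemma~\ref{le:tie} and induction, step $N$ is a tie, with some key $v$, and $v$ satisfies
{\tt Same} if and only if $T=I$. Since $T\in\{I,R_v\}$, both robots set $R=T$ in
line~\ref{li:R}. They compute the same $\theta$, and $P_N=v+\theta(I+R)\omega(v)$ has length
$1+2L$.
\end{proof}

\begin{theorem}\label{th:yes}
Algorithm {\tt SilentMeet} solves rendezvous of two silent asynchronous robots with rigid moves
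and arbitrary coordinate systems, and it can be executed with finitely many states.
\end{theorem}

\begin{proof}
We distinguish three cases, according to the number of robots that yield.

Suppose that no robot yields. Then no robot chases, and from some time on both robots wait
forever, with all their pushes completed. Their levels are equal, since otherwise the robot of
lower level would yield, by Lemma~\ref{le:dist}(c). The common level is not $\ell_k$ with $k<N$,
since otherwise one of the robots would stop waiting, by Lemma~\ref{le:dist}(d). So both have
performed step $N$ with the same level $L$. As ${\tt code}$ is injective, the execution is
balanced. By Lemma~\ref{le:end}, the robots see excess $2L$ and yield. Hence this case does not
occur.

Suppose that exactly one robot yields. After its move it stays still forever. By
Lemma~\ref{le:dist}(e), the other robot eventually chases. It then reaches its partner and never
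moves again.

Suppose that both robots yield. Let $X$ do so at time $t$ with level $L$, and let $Y$ do so at
time $t'\geq t$ with level $L'$. A robot yields only if its excess is at least twice its level.
By Lemma~\ref{le:dist}(a), $Y$ has begun a push of level at least $L$ by time $t$, and $X$ has
begun a push of level at least $L'$ by time $t'$. Therefore $L=L'$. By Lemma~\ref{le:dist}(b),
neither robot yields in line~\ref{li:behind}, so both yield in line~\ref{li:last}. Thus both
have reached step $N$ before time $t$, with the same level, and the execution is balanced. By
Lemma~\ref{le:end}, the robots measure distances in the same unit and $|P_N|=1+2L$. Pushes
strictly increase the distance, so at time $t$ both last pushes are complete and $d=P_N$. Any
movement of $X$ after time $t$ makes the distance smaller than $1+2L$, so $X$ has not yet moved
at time $t'$. Hence both robots go to the midpoint of the same segment and stay there.

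It remains to bound the memory. Apart from $m$, a robot stores only its place in the program and
at most $N-1$ signatures. A robot that has yielded or is chasing does not need $m$. Choose an
integer $\mu$ with $(1+\eta)^\mu\geq4$. By Lemma~\ref{le:dist}, the distance observed by an
active robot, divided by $(1+\eta)^m$, always lies in $(1/3,4/3)$. At most one integer in each
residue class modulo $\mu$ has this property. So the robot can store only $m\bmod\mu$ and
recover $m$ at every look.
\end{proof}

\section{Conclusion}

With rigid moves, two silent asynchronous robots with finite memory can meet if they may compute
arbitrary functions, and cannot if their algorithm is piecewise smooth. The choice between the
two conventions on local computation thus changes the solvability of a basic task, and
comparisons of robot models should say which convention they use.

Two questions remain. The first is where the boundary lies. We do not know whether a Borel
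algorithm exists, and hence we do not claim that the axiom of choice is necessary. The second
concerns non-rigid moves. Theorem~\ref{th:no} covers them, but Theorem~\ref{th:yes} does not,
because a robot whose push is cut short may wait forever. Whether an unrestricted finite-state
algorithm exists in that setting is open.

\end{document}
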